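\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Db}{D^{b}}
\newcommand{\Kb}{K^{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\fpmod}{mod}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{observation}[lemma]{Observation}

\title{Thread Quivers from Chains of Subobjects}
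\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berg and van Roosmalen which identifies the Ext-finite hereditary categories having Serre duality and enough projectives with the categories of finitely presented representations of strongly locally finite thread quivers. Two estimates for the Euler form exhibit the threads as chains of subobjects of indecomposable projectives.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$. Finite quivers without oriented cycles provide the basic examples of hereditary abelian categories with Serre duality. One can allow the quiver to be infinite, as long as it is \emph{strongly locally finite}, meaning that only finitely many paths start or end in any given vertex.

Berg and van Roosmalen \cite{BvR14} found that one can also replace any arrow by an infinite ordered set of the form $\bN \cdot (T \times \bZ) \cdot -\bN$, with $T$ linearly ordered. They call the result a \emph{thread quiver}, and they show that no further examples with enough projectives exist. The purpose of this paper is to give a simpler proof of their theorem. The proof is completed in Section \ref{section:Representations}.

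\begin{maintheorem}[Berg--van Roosmalen]\leavevmode
\begin{enumerate}
\item If $Q$ is a strongly locally finite thread quiver, then the category $\rep Q$ of its finitely presented representations is abelian, hereditary and Ext-finite, and has Serre duality and enough projectives.
\item Every category with these properties is equivalent to $\rep Q$ for some strongly locally finite thread quiver $Q$.
\end{enumerate}
\end{maintheorem}

This result belongs to the study of hereditary categories with Serre duality, of which the noetherian ones were classified by Reiten and Van den Bergh \cite{RVdB}. It is used in \cite{BvR11} to describe, up to derived equivalence, those generated by preprojective objects.

The proof in \cite{BvR14} first translates the problem into one about dualizing $k$-varieties. It then constructs adjoints to the embeddings of several kinds of subvarieties, and uses them to analyse and remove the infinite threads. What remains is shown to be the path category of a quiver. Finally, the threads are glued back by a 2-pushout, which is controlled by a theorem on adjoints in 2-categories. Later, Paquette, Rock and Y{\i}ld{\i}r{\i}m \cite{PRY} described the path category by an explicit basis, for arbitrary linear orders, and proved that several categories of its representations are hereditary; see also \cite{DelRegno}. Their results cover the heredity assertion in (1). We know of no earlier proof of (2) other than the original one.

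Our proof of (2) takes place inside the given abelian category $\cA$. Let $P_x$ denote the indecomposable projectives, and let $V$ be the set of those vertices of the Ext-quiver of $\cA$ which fail to have exactly one incoming and one outgoing arrow. Computing the Euler form against simple objects gives two facts.
\begin{itemize}
\item The support of any object meets $V$ in a finite set (Lemma \ref{lemma:Finite}).
\item If the support of $P_x/N$ avoids $V$, then $N$ is indecomposable (Lemma \ref{lemma:Indecomposable}).
\end{itemize}
An indecomposable projective is never the sum of two proper subobjects, so the subobjects $N$ in the second statement form a chain. The thread quiver can now be read off. Its vertex set is $V$, the arrows ending in $v$ are the indecomposable summands of $\rad P_v$, and each arrow carries the chain found inside that summand. The equivalence from the path category to the category of projectives is given by inclusions of subobjects. Dualizing varieties, adjoint functors and the removal of threads are not needed. The 2-pushout occurs only in Appendix \ref{appendix}, where we check that our path category is the one of \cite{BvR14}.

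Several ingredients are borrowed. Thread objects, the finiteness statement for projectives and injectives, and the fact that threads are linearly ordered are due to Berg and van Roosmalen \cite{BvR11,BvR14}; our contribution is the way these are proved and assembled. Lemma \ref{lemma:Indecomposable} is an analogue of the known fact that length categories with Serre duality and without nonzero projectives are uniserial when hereditary (see \cite{ChenKrause}). For part (1), we take the explicit path category and the use of finite subdivisions from \cite{PRY}, and we obtain the Serre functor from the Nakayama functor as in \cite{Happel,RVdB,BvR14}. The only results used without proof are general facts on abelian and derived categories and the standard resolution for ordinary quivers, recalled in Section \ref{section:Preliminaries}.

\section{Preliminaries}\label{section:Preliminaries}

\subsection{Notation and conventions}

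Categories are $k$-linear and essentially small, functors are $k$-linear, and $(-)^*$ is the $k$-dual. A module over a category $\mathfrak a$ is a contravariant functor to vector spaces, and $\fpmod \mathfrak a$ is the category of finitely presented modules. If an abelian category $\cA$ has enough projectives, forming the full subcategory $\cP$, then $M \mapsto \Hom(-,M)|_{\cP}$ is an equivalence $\cA \to \fpmod \cP$.

A Hom-finite abelian category is Krull--Schmidt. In such a category every monomorphism $M \to M$ is invertible, since composing with it is injective, hence bijective, on $\End M$. Thus \emph{no object is isomorphic to a proper subobject of itself}. In a hereditary abelian category, subobjects of projectives are projective and quotients of injectives are injective.

A \emph{chain} is a linearly ordered set. For chains $A$ and $B$, the chain $A \cdot B$ is $A$ followed by $B$, and $A \times B$ is ordered lexicographically.

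\subsection{Serre duality}\label{subsection:Serre}

An Ext-finite abelian category $\cA$ has \emph{Serre duality} if there is an autoequivalence $\bS$ of $\Db \cA$ with natural isomorphisms $\Hom(X,Y)^* \cong \Hom(Y,\bS X)$. Such a functor is automatically exact \cite{BK}.

Let $\cI \subseteq \cA$ be a full additive subcategory consisting of injectives. Morphisms in $\Db \cA$ to a bounded complex over $\cI$ are homotopy classes of chain maps. Hence $\Kb \cI$ is equivalent to the triangulated subcategory of $\Db \cA$ generated by $\cI$. The dual statements hold for projectives.

\subsection{Quivers and thread quivers}

Let $Q$ be a strongly locally finite quiver; in particular, $Q$ has no oriented cycles. Write $P_v = kQ(-,v)$. A module $M$ of finite total dimension has the \emph{standard resolution}
\begin{equation}\label{equation:Standard}
0 \to \bigoplus_{\alpha\colon u \to v} M(v) \otimes P_u \to \bigoplus_{v} M(v) \otimes P_v \to M \to 0,
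\end{equation}
in which both sums are finite. (See \cite[\S 1]{CB}, applied to the finite quiver of all predecessors of the support of $M$.)

By a \emph{segment} we mean a chain with distinct least and greatest elements, in which all elements but the greatest have a direct successor and all elements but the least have a direct predecessor. The non-extremal elements are called \emph{inner}.

\begin{lemma}\label{lemma:Segments}
Up to isomorphism, the infinite segments are the chains $\bN \cdot (T \times \bZ) \cdot -\bN$, where $T$ is a possibly empty chain.
\end{lemma}

\begin{proof}
These chains are segments. Conversely, call two elements of an infinite segment equivalent if only finitely many elements lie between them. The classes are convex. The class of the least element is a copy of $\bN$, that of the greatest is a copy of $-\bN$, and every other class is a copy of $\bZ$. Let $T$ be the chain of these other classes.
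\end{proof}

\begin{definition}
A \emph{segmented quiver} is a strongly locally finite quiver together with a segment $L_\alpha$ for each arrow $\alpha$. It is a \emph{strongly locally finite thread quiver} if each $L_\alpha$ either has two elements (a \emph{standard arrow}) or is infinite (a \emph{thread arrow}).
\end{definition}

By Lemma \ref{lemma:Segments} this agrees with \cite{BvR14}, where a thread arrow is labelled by $T$ instead of $L_\alpha$.

\subsection{Path categories}\label{subsection:Paths}

The \emph{points} of a segmented quiver $Q$ are its vertices and the inner elements of the segments, the latter being taken disjoint. For an arrow $\alpha\colon u \to v$, the least and greatest elements of $L_\alpha$ stand for the points $u$ and $v$. A \emph{step} is a pair $a<b$ in one of the segments. A \emph{path} is a finite, possibly empty, sequence of consecutive steps in which adjacent steps meet in a vertex. Paths are composed by concatenation, except that steps $a<b$ and $b<c$ meeting in an inner point are merged into the step $a<c$.

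Let $kQ$ be the category of formal finite direct sums of points, where $kQ(q,p)$ has the paths from $q$ to $p$ as a basis. As an additive category, it is presented by the points and the steps, subject to the relations $(b<c)\circ(a<b) = (a<c)$ within each segment. It is Hom-finite and each point has endomorphism ring $k$, so it is Krull--Schmidt and its idempotents split. We put $\rep Q = \fpmod kQ$.

Write $r_\alpha$ for the point given by the direct predecessor of the greatest element of $L_\alpha$. For an inner point $p$ of $\alpha\colon u \to v$, write $(u,p]$ for the set of inner points $q \leq p$ of $\alpha$. Inspecting the last step of a path, and using that there are no oriented cycles, we see the following.

\begin{observation}\label{observation:Paths}\leavevmode
\begin{enumerate}
\item Let $v$ be a vertex and $q \neq v$ a point. The steps from $r_\alpha$ to $v$, for the arrows $\alpha$ ending in $v$, induce an isomorphism $\bigoplus_\alpha kQ(q,r_\alpha) \to kQ(q,v)$.
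\item Let $p$ be an inner point of $\alpha\colon u \to v$. If $q \in (u,p]$, there is exactly one path from $q$ to $p$. For every other point $q$, the step from $u$ to $p$ induces an isomorphism $kQ(q,u) \to kQ(q,p)$.
\end{enumerate}
\end{observation}

A \emph{subdivision} is a set $W$ of points containing all vertices and finitely many inner points of each arrow. Cutting the segments at these points gives a segmented quiver with vertex set $W$. It has the same path category, since a step which crosses a cut is a composite of steps which do not. In particular, $W$ spans a full subcategory of $kQ$ which is the path category of an ordinary strongly locally finite quiver. Cutting all finite segments at all their points also gives the following.

\begin{observation}\label{observation:Cut}
Every segmented quiver has the same path category as some strongly locally finite thread quiver.
\end{observation}

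\section{Projectives and injectives}

Until the end of Section \ref{section:Classification}, $\cA$ is an Ext-finite hereditary abelian category with enough projectives and a Serre functor $\bS$, and $\cP$ is its category of projectives. The facts in this section are well known, and we include the short proofs.

\begin{lemma}
The category $\cA$ has enough injectives, and $\bS$ restricts to an equivalence from $\cP$ to the category of injectives.
\end{lemma}

\begin{proof}
For $P,P' \in \cP$ and $i \neq 0$ we have
\[
\Hom(P',H^i \bS P) \cong \Hom(P'[-i],\bS P) \cong \Hom(P,P'[-i])^* = 0.
\]
So we may regard $\bS P$ as an object of $\cA$. It is injective because $\Hom(-,\bS P) \cong \Hom(P,-)^*$ is exact. Since $\cP$ generates $\Db \cA$ as a triangulated category, so does $\bS\cP$. By \S\ref{subsection:Serre}, each $M \in \cA$ therefore has a quasi-isomorphism to a bounded complex over $\bS\cP$. Its component in degree zero is a monomorphism $M \to \bS P$. If $M$ is injective, this splits, and $M \cong \bS P'$ for a summand $P'$ of $P$.
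\end{proof}

Choose representatives $P_x$ ($x \in X$) of the indecomposable projectives. The objects $I_x = \bS P_x$ then represent the indecomposable injectives. For $M \in \cA$ put
\[
d_M(x) = \dim \Hom(P_x,M) = \dim \Hom(M,I_x).
\]
This is additive on short exact sequences. The \emph{support} of $M$ is the set of $x$ with $d_M(x) \neq 0$. The opposite category of $\cA$ satisfies our hypotheses too, with Serre functor $\bS^{-1}$ and with $P_x$ and $I_x$ exchanged. We may therefore dualize any statement.

\begin{lemma}\label{lemma:Basics}\leavevmode
\begin{enumerate}
\item A nonzero map from $P_x$ to a projective is a monomorphism, and $\End P_x = k$.
\item The object $P_x$ has a largest proper subobject $\rad P_x$. The object $I_x$ has a smallest nonzero subobject, and it is isomorphic to $S_x = P_x/\rad P_x$. Moreover, $d_{S_x}(y) = \delta_{x,y}$.
\item Every nonzero object has a subobject isomorphic to some $S_x$.
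\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image is projective, so the kernel is a proper direct summand of $P_x$ and hence zero. Thus $\End P_x$ is a finite-dimensional division algebra, which must be $k$.

(2) By (1), the space $\Hom(P_x,I_x)$ is spanned by one nonzero map $h$. If $N \subsetneq P_x$, then $\dim\Hom(P_x/N,I_x) = \dim\Hom(P_x,P_x/N) \neq 0$, so $h$ vanishes on $N$. Hence $\ker h$ is the largest proper subobject of $P_x$. Dually, the image of $h$ is the smallest nonzero subobject of $I_x$. A nonzero map $P_y \to S_x$ lifts to an epimorphism $P_y \to P_x$, so the last claim follows from (1).

(3) Embed the object in a sum $I_{x_1} \oplus \dots \oplus I_{x_n}$ with $n$ minimal. It then meets $I_{x_1}$ nontrivially, and so contains $S_{x_1}$.
\end{proof}

The \emph{Ext-quiver} $\Gamma$ has vertex set $X$ and $\dim \Ext^1(S_y,S_z)$ arrows $z \to y$. Since
\[
\Hom(\rad P_y,S_z) \cong \Ext^1(S_y,S_z) \cong \Hom(S_y,I_z/S_z),
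\]
we have $\rad P_y \cong \bigoplus_{z \to y} P_z$ and $I_y/S_y \cong \bigoplus_{y \to z} I_z$, the sums being taken over arrows of $\Gamma$. In particular, each vertex of $\Gamma$ lies on finitely many arrows.

Let $\langle M,N \rangle = \dim\Hom(M,N) - \dim\Ext^1(M,N)$ be the Euler form. The two resolutions of $S_y$ just found give
\begin{equation}\label{equation:Euler}
\langle S_y,M \rangle = d_M(y) - \sum_{z \to y} d_M(z), \qquad
\langle M,S_y \rangle = d_M(y) - \sum_{y \to z} d_M(z).
\end{equation}
On the other hand, a projective resolution $0 \to P' \to P \to M \to 0$ gives
\begin{equation}\label{equation:Multiplicity}
\langle M,S_y \rangle = [P:P_y] - [P':P_y],
\end{equation}
where $[P:P_y]$ is the multiplicity of $P_y$ as a direct summand of $P$.

\section{Threads as chains of subobjects}

\begin{definition}
We call $x \in X$ a \emph{thread vertex} if exactly one arrow of $\Gamma$ starts in $x$ and exactly one ends in $x$. The set of all other elements of $X$ is denoted by $V$.
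\end{definition}

\begin{lemma}\label{lemma:Finite}
The support of an object $M$ contains only finitely many elements of $V$.
\end{lemma}

\begin{proof}
By \eqref{equation:Multiplicity} and its dual, both $\langle M,S_y \rangle$ and $\langle S_y,M \rangle$ vanish for $y$ outside a finite set $E$. Let $y$ be an element of the support which is neither in $E$ nor a neighbour in $\Gamma$ of an element of $E$. This excludes only finitely many elements, so it suffices to show that $y \notin V$.

For each arrow $y \to z$, the equation $\langle S_z,M \rangle = 0$ and \eqref{equation:Euler} give $d_M(z) \geq d_M(y) > 0$. The equation $\langle M,S_y \rangle = 0$ says that these numbers $d_M(z)$ add up to $d_M(y)$. Hence exactly one arrow starts in $y$. Dually, exactly one arrow ends in $y$.
\end{proof}

Counting arrows does not detect all branching. In the poset formed by two incomparable copies of $\bN$ placed below one copy of $-\bN$, every non-extremal element has one direct predecessor and one direct successor, and yet two chains merge. The next lemma excludes this behaviour.

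\begin{lemma}\label{lemma:Indecomposable}
Let $N \subseteq P_x$. If the support of $P_x/N$ is disjoint from $V$, then $N$ is indecomposable, and in particular nonzero.
\end{lemma}

\begin{proof}
We may assume $N \neq P_x$. Choose a simple subobject $S_a \subseteq P_x/N$. Then $a \notin V$, so $\rad P_a$ is indecomposable. We show that $N \cong \rad P_a$.

Extend the embedding $S_a \to I_a$ to a map $P_x/N \to I_a$. Its image is $M = P_x/K$ for some $K$ with $N \subseteq K \subsetneq P_x$, and $d = d_M$ vanishes on $V$. For each arrow $y \to z$ of $\Gamma$ we have
\[
d(z) - d(y) \leq \delta_{z,a}.
\]
Indeed, this is clear if $z \in V$. Otherwise no other arrow ends in $z$, and by \eqref{equation:Euler} the left side equals $\langle S_z,M \rangle \leq \dim\Hom(S_z,I_a) = \delta_{z,a}$.

Now fix $y \neq x$ and add these inequalities over the arrows starting in $y$. Either there is exactly one such arrow, or $y \in V$ and $d(y) = 0$. In both cases, \eqref{equation:Multiplicity} and \eqref{equation:Euler} yield
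\[
[K:P_y] = -\langle M,S_y \rangle = \Big(\sum_{y \to z} d(z)\Big) - d(y) \leq \sum_{y \to z} \delta_{z,a} = [\rad P_a : P_y].
\]
Also $[K:P_x] = 0$, since $K \subsetneq P_x$. So $K$ is isomorphic to a direct summand of $\rad P_a$.

Finally, lift $P_a \to S_a \subseteq P_x/N$ to a map $P_a \to P_x$. The lift is a monomorphism by Lemma \ref{lemma:Basics}(1), and it sends $\rad P_a$ into $N$. We now have monomorphisms
\[
K \to \rad P_a \to N \to K.
\]
Their composite is invertible, hence so is each of them.
\end{proof}

For an indecomposable projective $P$, let $U(P) \subseteq P$ be the sum of the images of all maps $P_v \to P$ with $v \in V$. By Lemma \ref{lemma:Finite} and Hom-finiteness, finitely many of these maps span all the others, so $U(P)$ exists and is a finite sum of images. By definition,
\begin{equation}\label{equation:Trace}
d_{U(P)}(v) = d_P(v) \qquad \text{for all } v \in V.
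\end{equation}

\begin{proposition}\label{proposition:Chain}
Let $P$ be an indecomposable projective, and let $C(P)$ be the set of subobjects $N$ with $U(P) \subseteq N \subseteq P$.
\begin{enumerate}
\item Every member of $C(P)$ is an indecomposable projective, and $U(P)$ is the one and only member isomorphic to some $P_u$ with $u \in V$.
\item The set $C(P)$ is a chain, and every subobject of $P$ outside $C(P)$ is contained in $U(P)$.
\item In $C(P)$, every $N \neq U(P)$ has a direct predecessor and every $N \neq P$ has a direct successor.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{equation:Trace} and Lemma \ref{lemma:Indecomposable}, each member of $C(P)$ is an indecomposable projective. By Lemma \ref{lemma:Basics}(2), a member which is a finite sum of subobjects is therefore equal to one of them.

Applied to $U(P)$, this shows that $U(P)$ is the image of a single nonzero map $P_u \to P$ with $u \in V$, so $U(P) \cong P_u$. Any subobject isomorphic to a $P_v$ with $v \in V$ lies in $U(P)$, and (1) follows. Applied to $N+N'$, with $N \in C(P)$ and $N' \subseteq P$ arbitrary, it shows that $N$ and $N'$ are comparable. This gives (2). In (3), the predecessor is $\rad N$, and the successor is the preimage of a simple subobject of $P/N$.
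\end{proof}

\begin{corollary}\label{corollary:Dual}
For each $y \in X$ there is a $t \in V$ such that $d_{P_v}(y) = d_{P_v}(t)$ for all $v \in V$.
\end{corollary}

\begin{proof}
By Proposition \ref{proposition:Chain}(1) and \eqref{equation:Trace}, there is a $u \in V$ with $\dim\Hom(P_v,P_y) = \dim\Hom(P_v,P_u)$ for all $v \in V$. Dually, there is a $t \in V$ with $\dim\Hom(I_y,I_v) = \dim\Hom(I_t,I_v)$ for all $v \in V$. Now apply $\bS^{-1}$.
\end{proof}

\section{Classification by thread quivers}\label{section:Classification}

\begin{construction}\label{construction:Quiver}
We define a quiver $Q$ with vertex set $V$. For each $v \in V$, fix a decomposition $\rad P_v = \bigoplus_\alpha R_\alpha$ into indecomposable subobjects. For each summand, put $U_\alpha = U(R_\alpha)$, fix an isomorphism $P_u \cong U_\alpha$ with $u \in V$, and draw an arrow $\alpha\colon u \to v$. To this arrow we attach the chain
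\[
L_\alpha = C(R_\alpha) \cup \{P_v\}
\]
of subobjects of $P_v$. It is a segment by Proposition \ref{proposition:Chain}. Its inner elements are the subobjects $N$ with $U_\alpha \subsetneq N \subseteq R_\alpha$, and the direct predecessor of its greatest element is $R_\alpha$.
\end{construction}

\begin{lemma}
The quiver $Q$ is strongly locally finite, and hence is a segmented quiver.
\end{lemma}

\begin{proof}
A nontrivial path from $u$ to $v$ embeds $P_u$ as a proper subobject of $P_v$. Hence $Q$ has no oriented cycles, and a path ending or starting in $v$ has all its vertices in the support of $P_v$ or of $I_v$, respectively. By Lemma \ref{lemma:Finite}, these supports contain finitely many vertices of $Q$. Since only finitely many arrows end in each vertex, the claim follows.
\end{proof}

Define a functor $F\colon kQ \to \cP$ as follows. A vertex $v$ is sent to $P_v$, and an inner point $N$ is sent to the object $N$. A step $N \subsetneq N'$ in $L_\alpha$ is sent to the inclusion, preceded by the fixed isomorphism $P_u \cong U_\alpha$ when $N = U_\alpha$. The relations of \S\ref{subsection:Paths} hold because inclusions compose to inclusions.

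\begin{lemma}\label{lemma:Objects}
For each $y \in X$ there is exactly one point $p$ with $Fp \cong P_y$.
\end{lemma}

\begin{proof}
For $y \in V$ this follows from Proposition \ref{proposition:Chain}(1). Let $y \notin V$, and choose $t \in V$ as in Corollary \ref{corollary:Dual}. Each $U_\alpha$ is isomorphic to a $P_u$ with $u \in V$, so $d_{U_\alpha}(y) = d_{U_\alpha}(t) = d_{R_\alpha}(t)$, the last equality being \eqref{equation:Trace}. Summing over the arrows $\alpha$ which end in a given $v \in V$, and using $y \neq v$, we get
\[
\sum_\alpha d_{R_\alpha/U_\alpha}(y) = d_{P_v}(y) - \sum_\alpha d_{U_\alpha}(y) = d_{P_v}(t) - \sum_\alpha d_{R_\alpha}(t) = d_{S_v}(t) = \delta_{v,t}.
\]
So exactly one arrow $\alpha$ of $Q$ admits a map $P_y \to R_\alpha$ whose image is not contained in $U_\alpha$. By Lemma \ref{lemma:Basics}(1) and Proposition \ref{proposition:Chain}(2), such a map exists if and only if $P_y$ is isomorphic to an inner element of $L_\alpha$. That element is unique, since distinct members of a chain of subobjects are not isomorphic.
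\end{proof}

\begin{theorem}\label{theorem:Equivalence}
The functor $F\colon kQ \to \cP$ is an equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:Objects}, $F$ is essentially surjective. Call a point $p$ \emph{good} if $kQ(q,p) \to \Hom(Fq,Fp)$ is bijective for all points $q$. We prove two claims.

\emph{If $u$ is good, then so is each inner point $p$ of an arrow $\alpha\colon u \to v$.} A nonzero map $Fq \to Fp \subseteq R_\alpha$ is a monomorphism. By Proposition \ref{proposition:Chain}(2), its image is either contained in $U_\alpha$ or a member of $(u,p]$. In the second case that member is $q$, by Lemma \ref{lemma:Objects}. If $q \in (u,p]$, the first case is impossible because $U_\alpha \subsetneq Fq$. Then $\Hom(Fq,Fp)$ is spanned by the inclusion, as $\End Fq = k$. If $q \notin (u,p]$, the second case is impossible, so $\Hom(Fq,Fu) \to \Hom(Fq,Fp)$ is bijective. The claim now follows from Observation \ref{observation:Paths}(2).

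\emph{If $r_\alpha$ is good for every arrow $\alpha$ ending in a vertex $v$, then $v$ is good.} For $q = v$, both spaces are spanned by the identity. For $q \neq v$ we have $Fq \not\cong P_v$, so no map $Fq \to P_v$ is an epimorphism. Hence
\[
\Hom(Fq,P_v) = \Hom(Fq,\rad P_v) = \bigoplus_\alpha \Hom(Fq,R_\alpha).
\]
Since $F$ sends the step from $r_\alpha$ to $v$ to a monomorphism with image $R_\alpha$, the claim follows from Observation \ref{observation:Paths}(1).

Together, the claims show that a vertex is good as soon as the sources of all arrows ending in it are good. By induction on the length of the longest path ending in a vertex, all vertices are good. By the first claim, so are all other points. Thus $F$ is fully faithful.
\end{proof}

\section{Finitely presented representations}\label{section:Representations}

We now start from a segmented quiver $Q$. For a point $q$, write $P_q = kQ(-,q)$ and $I_q = kQ(q,-)^*$. There are natural isomorphisms
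\begin{equation}\label{equation:Nakayama}
\Hom(M,I_q) \cong M(q)^* \cong \Hom(P_q,M)^*,
\end{equation}
so $P_q$ is projective and $I_q$ is injective.

Let $W$ be a subdivision. For a point $p \notin W$, let $\hat p$ be the first point of $W$ after $p$ on its segment. We call a module $M$ \emph{$W$-finite} if $\sum_{w \in W} \dim M(w) < \infty$ and the step from $p$ to $\hat p$ induces a bijection $M(\hat p) \to M(p)$ for all $p \notin W$.

\begin{lemma}\label{lemma:Subdivision}
The $W$-finite modules are closed under finite direct sums, kernels and cokernels, and include $P_w$ for all $w \in W$. Each $W$-finite module $M$ has a resolution $0 \to P' \to P \to M \to 0$ by finite direct sums of such $P_w$.
\end{lemma}

\begin{proof}
Sums, kernels and cokernels are computed pointwise, which gives the closure properties. The module $P_w$ is $W$-finite because finitely many paths lead from points of $W$ to $w$, and each path from a point $p \notin W$ to $w$ factors uniquely through the step from $p$ to $\hat p$.

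The restriction of $M$ to $W$ is a finite-dimensional module over an ordinary strongly locally finite quiver. By the Yoneda lemma, its resolution \eqref{equation:Standard} is the restriction of a complex $0 \to P' \to P \to M \to 0$ of the required form. This complex is exact at the points of $W$. Its value at any other point $p$ is isomorphic to its value at $\hat p$, so it is exact everywhere.
\end{proof}

\begin{proposition}\label{proposition:Representations}
The category $\rep Q$ is abelian, hereditary and Ext-finite, and has Serre duality and enough projectives.
\end{proposition}

\begin{proof}
Any two finitely presented modules are $W$-finite for a common $W$: take the vertices together with the points occurring in their presentations. By Lemma \ref{lemma:Subdivision}, $\rep Q$ is therefore closed under kernels and cokernels, and each of its objects has a resolution of length at most one by finite sums of modules $P_q$. Since $kQ$ is Hom-finite, this proves everything except Serre duality.

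We claim that each $I_q$ is $W$-finite for some $W$. After cutting at $q$, we may assume that $q$ is a vertex. Let $W$ consist of the vertices and all the points $r_\alpha$. If $p \notin W$ lies on $\alpha\colon u \to v$, then $p$ and $\hat p = r_\alpha$ are both inner. Observation \ref{observation:Paths}(2) identifies both $kQ(q,p)$ and $kQ(q,\hat p)$ with $kQ(q,u)$, so $I_q(\hat p) \to I_q(p)$ is bijective. As finitely many paths lead from $q$ to points of $W$, the claim holds.

By Lemma \ref{lemma:Subdivision}, $I_q$ has a resolution of length at most one by finitely generated projectives, so it lies in $\rep Q$. Reversing all arrows and all segments gives another segmented quiver, whose path category is opposite to $kQ$. Applying the same result to it and taking $k$-duals, we obtain an exact sequence
\[
0 \to P_q \to I \to I' \to 0
\]
in which $I$ and $I'$ are finite sums of modules $I_p$.

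Let $\cP$ and $\cI$ be the categories of finite sums of the $P_q$ and of the $I_q$. We have shown that $\cP$ generates $\Db \rep Q$, and the last sequence shows that $\cI$ does as well. By \S\ref{subsection:Serre}, the Nakayama equivalence $\nu\colon \cP \to \cI$, $P_q \mapsto I_q$, gives an autoequivalence
\[
\bS\colon \Db \rep Q \simeq \Kb \cP \xrightarrow{\ \nu\ } \Kb \cI \simeq \Db \rep Q.
\]
For bounded complexes $Y$ and $Z$ over $\cP$, applying \eqref{equation:Nakayama} termwise gives a natural isomorphism of total complexes $\Hom^\bullet(Z,\nu Y) \cong \Hom^\bullet(Y,Z)^*$. Taking cohomology in degree zero shows that $\bS$ is a Serre functor.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is a special case of Proposition \ref{proposition:Representations}. For part (2), let $\cA$ be a category with the stated properties and $\cP$ its category of projectives. Theorem \ref{theorem:Equivalence} gives $\cP \simeq kQ$ for a segmented quiver $Q$, and by Observation \ref{observation:Cut} we may take $Q$ to be a strongly locally finite thread quiver. Then $\cA \simeq \fpmod \cP \simeq \rep Q$.
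\end{proof}

\appendix
\section{Comparison with the 2-pushout}\label{appendix}

Let $Q$ be a strongly locally finite thread quiver with underlying quiver $|Q|$. In \cite{BvR14}, the path category of $Q$ is defined as the 2-pushout of
\[
k|Q| \xleftarrow{\ f\ } \bigoplus_\alpha k(\cdot \to \cdot) \xrightarrow{\ g\ } \bigoplus_\alpha kL_\alpha
\]
among additive categories with split idempotents. Here $\alpha$ runs over the thread arrows, and $kL_\alpha$ is the additive linearization of the chain $L_\alpha$. The functor $f$ picks out the arrow $\alpha$, and $g$ picks out the morphism from the least to the greatest element of $L_\alpha$.

\begin{proposition}
The category $kQ$ of \S\ref{subsection:Paths} is a 2-pushout of this diagram.
\end{proposition}

\begin{proof}
Map $k|Q|$ to $kQ$ by sending each arrow to the step joining the two ends of its segment, and map $kL_\alpha$ to $kQ$ by sending $a<b$ to the step $a<b$. The resulting square commutes. Let $\cD$ be additive with split idempotents. We must show that restriction is an equivalence from the category of functors $kQ \to \cD$ to the category of triples $(G,H,\theta)$, where $G\colon k|Q| \to \cD$ and $H\colon \bigoplus_\alpha kL_\alpha \to \cD$ are functors and $\theta\colon Hg \to Gf$ is an isomorphism.

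A natural transformation between functors on $kQ$ is a family of maps, one for each point, commuting with all steps. A morphism between the restricted triples consists of the same data, so restriction is fully faithful. Given a triple, use $\theta$ to replace the values of $H$ at the two ends of each $L_\alpha$ by the corresponding values of $G$. This gives an isomorphic triple in which $\theta$ is the identity. By the presentation of $kQ$ in \S\ref{subsection:Paths}, such a triple comes from a functor on $kQ$.
\end{proof}

\end{document}
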